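\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cin}{\mathcal{C}}

\begin{document}

\title{Optimal Single-Photon Networks for Distributed Multi-Qubit Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the highest fidelity with which light can mediate a controlled phase (C-PHASE) gate between $N$ undriven qubits in separate lossy cavities, with loss counted as an error. The optimum is exact for every $N$ and for arbitrary cavity and link losses. It is reached by one photon and a static star coupler, and it cannot be improved by multi-photon states, shaped pulses or a central quantum processor. The worst-case error due to link loss grows as $\sqrt N$, compared with $N$ in the cavity chain of Cohen and M{\o}lmer. A second network, a ring, gives a heralded gate of unit fidelity with the largest possible success probability. For a gate whose sign is an arbitrary Boolean function of the qubits, we show that the least error is, to leading order, the loss of one node multiplied by the quantum adversary bound of the function.
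\end{abstract}

\maketitle

{\it Introduction.---}
A modular quantum computer needs gates between qubits that are held in different places. Reflection of a photon from a cavity supplies the necessary interaction \cite{DK}. It underlies proposals for remote gates on two \cite{DWK} and more \cite{Deng} qubits, and a two-node gate has been demonstrated \cite{Daiss}. Cohen and M{\o}lmer \cite{CM} showed that one photon in a chain of $N$ cavities performs an $N$-qubit C-PHASE gate without any measurement, and they computed its average fidelity to first order in the losses. Heralded \cite{Borregaard,Qin} and deterministic \cite{Jandura} multi-qubit gates have also been analyzed for qubits that share a cavity.

The limit for a single node is known to be set by its internal cooperativity \cite{GotoIchimura,Goto}. Nadarloo and Gholami Ahangaran \cite{Budget} recently derived it for arbitrary passive surroundings from a bound on the hyperbolic distance between two responses. That bound compares two settings of the device and does not grow with the number of nodes.

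Here we solve the $N$-node problem. We replace the chain by a star, and we prove that the star has the highest fidelity of all protocols in which the qubits are addressed only by light from the network. We then obtain the exact optimum for heralded operation, and the leading-order optimum for all Boolean phase gates. The proofs of optimality are given in the Supplementary Information (SI).

{\it Basic idea.---}
Up to a global sign, the C-PHASE gate is
\begin{equation}
U=2\ket{\one}\bra{\one}-1=\sum_q f(q)\ket q\bra q ,
\end{equation}
where $q\in\{0,1\}^N$ and $\one=(1,\dots,1)$. In the chain, the photon inspects the qubits in turn until it finds a zero. For the state $\ket\one$ it crosses $2(N-1)$ links with its full amplitude.

We instead connect all nodes to a central multiport, the hub, which is weakly coupled to an input line. If every qubit is in $\ket1$, all arms reflect in phase and together form one resonator, which the photon enters. A single qubit in $\ket0$ spoils this resonance, and the photon is turned back with the opposite sign. In the first case each arm carries an intensity of order $1/\sqrt N$ relative to the input. In the second case the arm with the zero carries an intensity of order $\sqrt N$ and the others are nearly dark. The total exposure to loss is of order $\sqrt N$ in both cases. This is a stationary form of Grover interference \cite{Grover}.

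{\it Qubit-light interfaces.---}
We use the one-sided node of Ref.~\cite{CM}. The cavity couples $\ket1$ to an excited state $\ket e$ with strength $g$ and leaves $\ket 0$ alone. The amplitude of $\ket e$ decays at the rate $\gamma$. The cavity loses energy at the rate $\kappa$ through its coupling mirror and at the rate $\kappa'$ by absorption. On resonance its reflection coefficient is
\begin{equation}
R_q=\frac{\kappa'+2qg^2/\gamma-\kappa}{\kappa'+2qg^2/\gamma+\kappa},\qquad q=0,1 .
\label{R}
\end{equation}
Let $\Cin=g^2/\kappa'\gamma$ be the internal cooperativity. The standard choice $\kappa=\kappa'\sqrt{1+2\Cin}$ \cite{GotoIchimura,Goto} gives $R_1=-R_0=e^{-\alpha}$ with $\cosh\alpha=1+1/\Cin$.

Node $j$ is joined to the hub by a link with amplitude transmission $e^{-\eta_j}$ in each direction and a stabilized phase. Seen from the hub, it reflects with
\begin{equation}
r_j=x_je^{-a_j},\qquad x_j=2q_j-1,
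\label{r}
\end{equation}
where
\begin{equation}
a_j=\alpha_j+2\eta_j,\qquad \cosh\alpha_j=1+1/\Cin_j .
\end{equation}
We write $\delta_j=\cosh a_j-1>0$, and we drop the index when the nodes are identical. The photon pulses in our networks are long, so that only the resonant response matters.

{\it Interferometer analysis.---}
The hub has an external port $0$ and one port for each node. Its scattering matrix is the lossless, reciprocal matrix
\begin{equation}
S=2nn^{T}-1,\qquad n\propto(1,\sqrt{w_1},\dots,\sqrt{w_N}),
\end{equation}
with $\|n\|=1$ and weights $w_j\ge0$. It can be built from a mirror and a tree of beam splitters. For microwaves it is a parallel junction of transmission lines.

Let $A_j$ and $B_j$ be the amplitudes that enter and leave the hub, and put $w_0=1$. The relation $B=SA$ says that $A_j+B_j=\sqrt{w_j}\,V$ for a common $V$, and that $\sum_j\sqrt{w_j}(A_j-B_j)=0$. With $A_j=r_jB_j$ for $j\geq1$, the output amplitude $T=B_0/A_0$ becomes
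\begin{equation}
T(q)=\frac{1-y_q}{1+y_q},\qquad y_q=\sum_{j=1}^Nw_j\frac{1-r_j}{1+r_j}.
\label{T}
\end{equation}
In terms of $u_j=w_j/\sinh a_j$, Eq.~(\ref{r}) gives
\begin{equation}
y_q=\sum_ju_j\left[\delta_j+2(1-q_j)\right].
\label{y}
\end{equation}

Now define $b>0$ by
\begin{equation}
\cosh b-1=\sum_{j=1}^N(\cosh a_j-1),
\label{b}
\end{equation}
and choose all $u_j=1/\sinh b$. A string with $k$ zeros then has $y_q=(\cosh b-1+2k)/\sinh b$. This equals $\tanh(b/2)$ for $k=0$ and is at least $\coth(b/2)$ otherwise. Therefore
\begin{equation}
f(q)T(q)\ge e^{-b}\quad\text{for all }q .
\label{achieve}
\end{equation}

The resonance costs little bandwidth. Equation~(\ref{T}) gives $\partial T/\partial r_j\geq0$ and $\sum_j(1-r_j^2)\,\partial T/\partial r_j=1-T^2$. For identical nodes $\sinh(b/2)=\sqrt N\sinh(a/2)$, so $b\le\sqrt N a$ and
\begin{equation}
\sum_j\frac{\partial T}{\partial r_j}\le\frac{1-e^{-2b}}{1-e^{-2a}}\le\sqrt N .
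\label{sens}
\end{equation}
To first order, a detuning of the photon or a drift of the link phases thus changes $T$ by at most $\sqrt N$ times the largest change of an $r_j$.

{\it Fidelity.---}
We compare the star with the following class of \emph{protocols}. The hub may be an ideal quantum computer that prepares, stores, processes and measures arbitrary states of light. It may exchange light with the nodes any number of times and adapt to its measurement results. Each node may contain passive time-dependent optics, and it may vary $\kappa$, the detunings and the coupling $g_j(t)$, subject to $|g_j(t)|\le g_j$. Pulses may be short and may saturate the atoms. The nodes contain no sources, detectors or auxiliary atoms, and no other fields drive the qubits.

If no excitation is lost or left in a node, a protocol maps $\ket q$ to $\ket q\ket{h_q}$, where $h_q$ is an unnormalized state of the hub and the outgoing light. As in Ref.~\cite{CM}, all other runs count as errors. The fidelity for the input $\ket\psi=\sum_q\psi_q\ket q$ is then
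\begin{equation}
F(\psi)=\Big\|\sum_q|\psi_q|^2f(q)\,h_q\Big\|^2 .
\label{F}
\end{equation}
The average fidelity $F_N$ of Ref.~\cite{CM} corresponds to the uniform superposition. That measure tends to one at large $N$ even if no gate is applied, so we also use the worst case, $F=\min_\psi F(\psi)$.

Our main result has two parts. \emph{The supremum of the worst-case fidelity over all protocols is}
\begin{equation}
F_*=e^{-2b},
\label{main}
\end{equation}
\emph{with $b$ from Eq.~(\ref{b}). Moreover, for each input $\psi$, the supremum of $F(\psi)$ over all protocols equals its supremum over single-photon stars.}

For the star, $h_q$ is $T(q)$ times a fixed pulse, so Eq.~(\ref{achieve}) shows that $F_*$ is reached in the long-pulse limit. For the converse we construct an observable whose loss-free expectation value cannot increase under the full atom-cavity dynamics.

For identical nodes with $\sqrt Na\ll1$, Eq.~(\ref{main}) reads
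\begin{equation}
1-F_*\simeq2\sqrt N\,a\simeq\sqrt{8N/\Cin}+4\sqrt N\,\eta .
\end{equation}
The chain has $F\le e^{-4(N-1)\eta}$ even with perfect cavities. For $N=100$, perfect cavities and $\eta=0.005$, this is $0.14$, while the star gives $0.82$. This comparison assumes that every node is one link away from the hub. With lossless links, $\cosh b=1+\sum_j1/\Cin_j$, so the network behaves exactly like one node whose inverse cooperativity is the sum of the individual ones.

The second part of the result also settles the average fidelity. For identical nodes, equal weights are optimal, and
\begin{equation}
\sqrt{F_N^{\rm opt}}=\sup_{u\ge0}\frac1{2^N}\Big[T_0-\sum_{k=1}^N\binom NkT_k\Big],
\label{FN}
\end{equation}
where $T_k$ is Eq.~(\ref{T}) at $y=u(N\delta+2k)$. For fixed $N$ and small $a$, the bracket is $2^N-uNa^2-H_N/u$ to leading order, with $H_N=\sum_{k\ge1}\binom Nk/k$. Hence
\begin{equation}
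1-F_N^{\rm opt}\simeq2^{2-N}\sqrt{NH_N}\;a .
\end{equation}
For $\eta=0$ and $N=2,3,4$, the error is $3.2$, $2.7$ and $2.1$ times $\Cin^{-1/2}$. The long-pulse errors in Eq.~(6) of Ref.~\cite{CM}, minimized over $\kappa$, are $4.2$, $3.8$ and $2.9$ times $\Cin^{-1/2}$. The experimental parameters used there give $\Cin\approx104$. Equation~(\ref{FN}) at $u=9$ then yields $F_2=0.74$ for long pulses, compared with the value $0.65$ quoted for the chain with a $5\,\mu$s pulse.

{\it Heralded operation.---}
Detecting the outgoing photon identifies the runs without loss. It does not make the star gate perfect, because $|T(q)|$ depends on $q$. A different hub removes this dependence.

Place a lossless mirror of amplitude reflectivity $e^{-a_j}$ at the hub end of link $j$. The arm then reflects with
\begin{equation}
\frac{r_j+e^{-a_j}}{1+e^{-a_j}r_j}=\frac{q_j}{\cosh a_j}.
\end{equation}
For $\eta_j=0$ this amounts to critical coupling, $\kappa=\kappa'$. Connect the arms in series with circulators. The resulting amplitude $\Lambda(q)=\prod_j(q_j/\cosh a_j)$ vanishes for every $q\ne\one$. Closing the line into a ring with a beam splitter of amplitude reflectivity $t$ gives
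\begin{equation}
T(q)=\frac{\Lambda(q)-t}{1-t\Lambda(q)} .
\end{equation}
We choose $t=e^{-b_h}$, where
\begin{equation}
\cosh b_h=\prod_{j=1}^N\cosh a_j .
\label{bh}
\end{equation}
Then $\Lambda(\one)=2t/(1+t^2)$, and $T(q)=tf(q)$ for all $q$. A click therefore heralds the exact gate at any cooperativity, with the input-independent probability
\begin{equation}
\mathcal P_*=e^{-2b_h}.
\label{P}
\end{equation}
\emph{No protocol performs the exact gate without loss with a larger probability.} When $b\ll1$ we have $b_h\simeq b$, so exactness is free to leading order. For $\Cin=104$, $\eta=0$ and ten nodes, $\mathcal P_*=0.41$.

The ring needs good circulators. An extra round-trip transmission $\lambda$ preserves exactness if $t$ is readjusted, but it divides the right side of Eq.~(\ref{bh}) by $\lambda$. In the star, a uniform insertion loss of the coupler only adds to the $\eta_j$ and attenuates the output once.

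{\it Feed-forward and lost photons.---}
Two natural relaxations leave the $\sqrt N$ law intact. We state them for identical nodes and $N\geq2$.

First, the hub may instruct the nodes to apply single-qubit phase gates that depend on its measurement results, as in Refs.~\cite{DWK,Daiss}. This does help small registers. The hub can copy each qubit with half a photon on average, apply the gate to the copies and erase them by measurement. The error is then $Na$ to leading order, which is less than $2\sqrt Na$ for $N=2,3$. However, every protocol with such corrections satisfies
\begin{equation}
1-F\ge\frac{1-F_*}{2-F_*+\sqrt N/(N-1)} .
\label{ff}
\end{equation}
For large registers at high fidelity, the star thus remains optimal, including the constant.

Second, a run with loss may still overlap with the target state. Suppose that each use of a node is a linear reflection with the coefficient (\ref{r}), and that $\ket e$ decays to $\ket1$. The worst-case fidelity of the complete channel, with such runs included, then obeys
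\begin{equation}
1-F_{\rm ch}\ge\frac{1-F_*}{4\cosh^2(a/2)} .
\label{ch}
\end{equation}

{\it General Boolean gates.---}
Now let $f$ be any nonconstant function from $\{0,1\}^N$ to $\{\pm1\}$, and let $U=\sum_qf(q)\ket q\bra q$. Let $L$ be the general adversary bound of $f$, which characterizes its quantum query complexity \cite{HLS,Reichardt}. For identical nodes, put $\nu=\tanh(a/2)$. \emph{The optimal worst-case fidelity satisfies}
\begin{equation}
\frac{1-L\nu}{1+L\nu}\le\sqrt{F_*(f)}\le\frac1{1+L(e^a-1)} .
\label{adv}
\end{equation}
Consequently $1-F_*(f)=2La\,[1+O(La)]$, uniformly in $N$ and $f$.

The lower bound is attained with one photon and a clocked linear interferometer at the hub, which for general $f$ may be exponentially large. The C-PHASE gate has $L=\sqrt N$, parity has $L=N$, and a formula of AND, OR and NOT gates with $m$ leaves has $L\le\sqrt m$ \cite{HLS,Reichardt}. One photon can therefore apply the Grover oracle of such a formula with error at most $2\sqrt m\,a$ to leading order.

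{\it Summary.---}
We have determined the best light-mediated C-PHASE gate on $N$ undriven cavity nodes. For deterministic operation the quantities $\cosh a_j-1$ add, and the optimal network is a star. For exact heralded operation the quantities $\cosh a_j$ multiply, and the optimal network is a ring. Both need only one photon and static optics. To do better with the same cavities and links, one must use further resources at the nodes, such as driving fields or auxiliary qubits.

\onecolumngrid
\section*{Supplementary Information}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A bound for all protocols}

Let $P_j$ project on $q_j=1$, and let $Z_j=2P_j-1$. We call a positive definite matrix $K$ on the register \emph{admissible} if
\begin{equation}
Z_jKZ_j\le e^{2a_j}K\qquad(j=1,\dots,N).
\label{adm}
\end{equation}
Conditions of this form occur in the multiplicative adversary method \cite{Spalek,LR} and in Agler's interpolation theory \cite{Agler}. We show that they also control the physical dynamics. \emph{For every protocol, every admissible $K$ and every input $\psi$, the loss-free output $\ket\Psi=\sum_q\psi_q\ket q\ket{h_q}$ satisfies}
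\begin{equation}
\bra\Psi K\ket\Psi\le\bra\psi K\ket\psi .
\label{mono}
\end{equation}

We first specify the dynamics. Write the atomic states $\ket0,\ket1,\ket e$ as $\ket{0,\downarrow},\ket{1,\downarrow},\ket{1,\uparrow}$, and let $\sigma=\ket{\downarrow}\bra{\uparrow}$. The state $\ket{0,\uparrow}$ is never populated. Initially the nodes hold no excitations. A protocol is a finite sequence of steps of three kinds, which may be conditioned on records kept in the hub.

(i) An arbitrary operation on the hub. Keeping all records makes it an isometry.

(ii) The exchange of a hub mode with a mode of node $j$. In the loss-free branch this is a swap multiplied by $e^{-\eta_jn}$, where $n$ is the total photon number of the two modes.

(iii) Evolution of the nodes under the no-jump Hamiltonian
\begin{equation}
H=\sum_j\Big[iP_j\big(g_j(t)\sigma_j^\dagger \hat c_j-g_j^*(t)\sigma_j\hat c_j^\dagger\big)+\big(\Delta_j(t)-i\gamma_j\big)\sigma_j^\dagger\sigma_j-\frac{i\kappa_j'}2\hat c_j^\dagger \hat c_j+H_j(t)\Big].
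\label{H}
\end{equation}
Here $\hat c_j$ is the cavity mode. The Hermitian operator $H_j$ acts on the optical modes of node $j$, including the cavity, and conserves their total photon number.

Continuous input-output networks are limits of such sequences for short time bins \cite{Ciccarello}. Equation~(\ref{mono}) is a closed condition on the overlaps $\langle h_q|h_{q'}\rangle$, so it also holds for all limits of protocols.

We need an elementary fact about an idempotent $P\neq0,1$ on a finite-dimensional inner product space. Let $\sinh\theta$ be the norm of its restriction to the orthogonal complement of its range. A singular value decomposition of that restriction splits $P$ into trivial blocks and blocks $\left(\begin{smallmatrix}1&x\\0&0\end{smallmatrix}\right)$, where the largest $x$ is $\sinh\theta$. Hence
\begin{equation}
\|P\|=\cosh\theta,\qquad\|2P-1\|=e^{\theta}.
\label{idem}
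\end{equation}

To account for the links, define the mutually commuting maps
\begin{equation}
\Phi_j(K)=\frac{\sinh(2a_j-2\eta_j)\,K+\sinh(2\eta_j)\,Z_jKZ_j}{\sinh2a_j}.
\end{equation}
They preserve admissibility, because their coefficients are nonnegative and the $Z_j$ commute. For admissible $K$,
\begin{equation}
e^{-2\eta_j}K\le\Phi_j(K)\le e^{2\eta_j}K,\qquad Z_j\Phi_j(K)Z_j\le e^{2\alpha_j}\Phi_j(K).
\label{Phi}
\end{equation}
To check this, multiply by $K^{-1/2}$ on both sides. Every term is then an affine function of $Y=K^{-1/2}Z_jKZ_jK^{-1/2}$. The spectrum of $Y$ lies in $[e^{-2a_j},e^{2a_j}]$, by Eq.~(\ref{adm}) and its conjugate under $Z_j$. At $Y=e^{\pm2a_j}$, the term $\Phi_j(K)$ takes the value $e^{\pm2\eta_j}$, and $Z_j\Phi_j(K)Z_j$ takes the value $e^{\pm(2a_j-2\eta_j)}$. Since $a_j=\alpha_j+2\eta_j$, the inequalities hold at both endpoints and hence on the whole interval.

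Let $\Pi_{O,E}$ project on the states in which $O$ is the set of nodes holding at least one excitation, photonic or atomic, and $E\subseteq O$ is the set of excited atoms. With $M_j=\cosh\alpha_j=1+1/\Cin_j$, define
\begin{equation}
W=\sum_{O,E}\frac{K_O}{\prod_{j\in E}M_j}\otimes\Pi_{O,E},\qquad K_O=\Big(\prod_{j\in O}\Phi_j\Big)(K).
\end{equation}
We claim that no step increases $\langle W\rangle$ in the unnormalized loss-free state.

Step (i) leaves $\langle W\rangle$ unchanged. Step (ii) permutes the occupation number basis, in which $W$ is block diagonal. It changes $O$ only by adding or removing $j$, and only if $n\ge1$. By Eq.~(\ref{Phi}) the block of $W$ then grows by a factor of at most $e^{2\eta_j}$, while the squared amplitude is multiplied by $e^{-2\eta_jn}$.

Step (iii) conserves $O$, and the terms with $H_j$ and $\Delta_j$ commute with $W$. The remaining terms of node $j$ conserve $E\setminus\{j\}$ and vanish unless $j\in O$. Fix these sets, use the inner product defined by $K_O$, and drop the index $j$. Split the state into its $\downarrow$ and $\uparrow$ components, and put $z=\hat c\,\Psi_\downarrow$ and $v=\Psi_\uparrow=Pv$. The contribution of node $j$ to the time derivative of $\|\Psi_\downarrow\|^2+\|v\|^2/M$ is at most
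\begin{equation}
-\kappa'\|z\|^2-\frac{2\gamma}M\|v\|^2+\frac{2g}M\big|\langle v,(M-P)z\rangle\big| ,
\label{deriv}
\end{equation}
where we have omitted the nonpositive term $-\kappa'\|\hat cv\|^2/M$.

By Eq.~(\ref{Phi}), $\|2P-1\|\le e^\alpha$ in this inner product. Decompose $z=z_\parallel+z_\perp$ orthogonally with respect to the range of $P$. Equation~(\ref{idem}) gives $\|Pz_\perp\|\le\sqrt{M^2-1}\,\|z_\perp\|$, and so
\begin{equation}
\big|\langle v,(M-P)z\rangle\big|=\big|\langle v,(M-1)z_\parallel-Pz_\perp\rangle\big|\le\sqrt{2M(M-1)}\;\|v\|\,\|z\| .
\end{equation}
Since $g^2(M-1)=\kappa'\gamma$, the expression (\ref{deriv}) is at most $-\big(\sqrt{\kappa'}\|z\|-\sqrt{2\gamma/M}\|v\|\big)^2\le0$. This proves the claim.

Initially $\langle W\rangle=\bra\psi K\ket\psi$. At the end we keep only the block $O=\emptyset$, where $W=K$, and Eq.~(\ref{mono}) follows. It remains true if only some outcomes at the hub are accepted. Finally, $\ket\chi\bra\chi\le\bra\chi K^{-1}\ket\chi\,K$ for every vector $\chi$. Taking $\chi=U\psi$ gives
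\begin{equation}
F(\psi)\le\bra\psi K\ket\psi\,\bra\psi UK^{-1}U\ket\psi .
\label{Fbound}
\end{equation}

\subsection*{Optimality of the star}

Call a real vector $\xi$, supported on the strings $q\ne\one$, \emph{feasible} if
\begin{equation}
\sum_{q:\,q_j=0}\xi_q^2\le\delta_j\qquad(j=1,\dots,N).
\label{feas}
\end{equation}
Define
\begin{equation}
\phi=\xi/\|\xi\|,\qquad\cosh\beta=1+\|\xi\|^2,\qquad X=\ket\one\bra\phi+\ket\phi\bra\one,\qquad K=e^{-\beta X},
\end{equation}
with $K=1$ for $\xi=0$. We show that $K$ is admissible.

The matrix $K'=Z_jKZ_j$ has the same form as $K$, with $\phi$ replaced by $Z_j\phi$. Conjugation by $U$ inverts both $K$ and $K'$, so the positive spectrum of $K^{-1}K'$ is invariant under inversion. This matrix differs from the identity only on a space of dimension at most three. Its eigenvalues therefore equal one, except possibly for a single pair $e^{\pm2\theta}$.

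Put $d=\|\xi\|^2$ and $c=\bra\phi Z_j\ket\phi$. From $e^{\pm\beta X}=1+dX^2\pm X\sinh\beta$ and $\sinh^2\beta=d^2+2d$ we get
\begin{equation}
4\cosh^2\theta-4={\rm tr}(K^{-1}K'-1)=4d+d^2(1+c^2)-2c(d^2+2d)=[2+d(1-c)]^2-4 .
\end{equation}
Thus $\cosh\theta=1+d(1-c)/2=1+\sum_{q_j=0}\xi_q^2\le\cosh a_j$, which is Eq.~(\ref{adm}).

The fidelity depends only on the moduli $|\psi_q|$, so we take $\psi_q\ge0$. Since $UK^{-1}U=K$, Eq.~(\ref{Fbound}) becomes
\begin{equation}
\sqrt{F(\psi)}\le\bra\psi e^{-\beta X}\ket\psi=1-2\psi_\one^2+Q(\xi)^2,\qquad Q(\xi)=\psi_\one\sqrt{2+\|\xi\|^2}-\xi\cdot\psi .
\label{dual}
\end{equation}

For the worst case, let $\xi$ have the entry $\sqrt{\delta_j}$ on the string whose only zero is at position $j$, and no other entries. Then $\beta=b$. The state $\ket\psi=(\ket\one+\ket\phi)/\sqrt2$ satisfies $X\psi=\psi$, so $F(\psi)\le e^{-2b}$. This proves Eq.~(\ref{main}).

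Now fix an arbitrary input $\psi$. By Eq.~(\ref{T}), the star with parameters $u=(u_1,\dots,u_N)$ has
\begin{equation}
\sum_q\psi_q^2f(q)T(q)=1-2\psi_\one^2+2G(u),\qquad G(u)=\frac{\psi_\one^2}{1+y_\one}-\sum_{q\ne\one}\frac{\psi_q^2}{1+y_q}.
\end{equation}
Let $G_*=\sup_{u\ge0}G(u)$. Since $G\to0$ as $\|u\|\to\infty$, we have $G_*\ge0$. In view of Eq.~(\ref{dual}), it suffices to find a feasible $\xi$ with $Q(\xi)^2=2G_*$.

Suppose first that $G_*>0$, so that the supremum is attained. At a maximizer, set $v_q=\psi_q/(1+y_q)$ and $D=v_\one^2-\sum_{q\ne\one}v_q^2$. By Eq.~(\ref{y}), the first-order conditions are
\begin{equation}
\frac{\partial G}{\partial u_j}=2\sum_{q:\,q_j=0}v_q^2-\delta_jD\le0,\qquad
\sum_ju_j\frac{\partial G}{\partial u_j}=\sum_{q\ne\one}y_qv_q^2-y_\one v_\one^2=0 .
\label{kkt}
\end{equation}
Because $G=(1+y_\one)v_\one^2-\sum_{q\ne\one}(1+y_q)v_q^2$, the second condition gives $D=G_*>0$. The first then says that $\xi_q=\sqrt{2/D}\,v_q$, for $q\ne\one$, is feasible. For this vector $2+\|\xi\|^2=2v_\one^2/D$, and hence $Q(\xi)=\sqrt{2/D}\,G_*=\sqrt{2G_*}$.

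Suppose next that $G_*=0$. If $\psi_\one=0$, take $\xi=0$. Otherwise replace $\psi_\one$ by $\lambda\psi_\one$ in $G$ and $Q$. The preceding paragraph did not use the normalization of $\psi$, so it still applies. The function $G_*(\lambda)$ is continuous, nondecreasing and positive for large $\lambda$. Let $\lambda$ decrease to its last zero $\lambda_0\ge1$. By compactness of the feasible set, we obtain a feasible $\xi$ with $\xi\cdot\psi=\lambda_0\psi_\one\sqrt{2+\|\xi\|^2}$. For the original state this means $Q(\xi)\le0<Q(0)$. So $Q$ vanishes at a feasible multiple of $\xi$, which completes the proof.

For identical nodes and the uniform input, the same argument works with $G$ restricted to equal $u_j$. All partial derivatives then coincide, so a restricted maximizer also satisfies Eq.~(\ref{kkt}). This proves Eq.~(\ref{FN}).

\subsection*{Optimality of the ring}

Suppose that the accepted loss-free branch performs the exact gate. Then $h_q=f(q)h$, and the success probability is $\mathcal P=\|h\|^2$. Equation~(\ref{mono}) gives $\mathcal P\,UKU\le K$. In other words, $\mathcal P\le\|U\|_K^{-2}$, where the operator norm refers to the inner product defined by $K$.

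The matrix $K=\bigotimes_je^{-a_j\sigma_x}$, with $\sigma_x=\ket0\bra1+\ket1\bra0$, is admissible because $e^{a\sigma_x}\le e^{2a}e^{-a\sigma_x}$. For this choice,
\begin{equation}
\big\|\,\ket\one\bra\one\,\big\|_K=\sqrt{\bra\one K\ket\one\bra\one K^{-1}\ket\one}=\prod_j\cosh a_j=\cosh b_h .
\end{equation}
Equation~(\ref{idem}) yields $\|U\|_K=e^{b_h}$, which proves that Eq.~(\ref{P}) is optimal.

\subsection*{Single-qubit phase corrections}

Suppose that the outcome $s$ at the hub is followed by a product $D_s$ of single-qubit phase gates. Equation~(\ref{F}) still holds, with the correction phases included in $h_q$.

Take states $\psi_i$ and admissible matrices $K_i$ with $\bra{\psi_i}K_i\ket{\psi_i}=1$. Let $\Psi_{is}$ be the uncorrected output for the input $\psi_i$ and the outcome $s$, and set
\begin{equation}
W_{is}=\bra{\Psi_{is}}K_i\ket{\Psi_{is}},\qquad J_{is}=\bra{\psi_i}UD_sK_i^{-1}D_s^\dagger U\ket{\psi_i}.
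\end{equation}
Equation~(\ref{mono}) gives $\sum_sW_{is}\le1$. Let the populations of $\psi$ be a mixture of those of the $\psi_i$, with probabilities $\lambda_i$. The argument for Eq.~(\ref{Fbound}), the triangle inequality and the Cauchy-Schwarz inequality give
\begin{equation}
F(\psi)\le\sum_s\Big(\sum_i\lambda_i\sqrt{J_{is}W_{is}}\Big)^2\le\sup_s\sum_i\lambda_iJ_{is}.
\label{mix}
\end{equation}

Fix $s$. Let $\vartheta_j$ be the correction angles, let $p_j=\sin^2(\vartheta_j/2)$, and let $\bar p$ be the mean of the $p_j$. Write $\epsilon_*=1-F_*$ and $\ell=1-e^{-2a}$.

For $i=0$, take the worst-case state found above and $K_0=e^{b(1-X)}$. We have $e^{bX}\le\cosh b+X\sinh b$, and $\langle X\rangle=2\bar p-1$ in the state $D_s^\dagger U\psi_0$. Therefore
\begin{equation}
1-J_{0s}\ge\epsilon_*(1-\bar p).
\end{equation}

For $i=1,\dots,N$, put qubit $i$ in $\ket0$ and all others in $(\ket0+\ket1)/\sqrt2$, and take $K_i=\bigotimes_{j\ne i}e^{a(1-\sigma_x)}$. Then $U\psi_i=-\psi_i$ and
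\begin{equation}
J_{is}=\prod_{j\ne i}(1-\ell p_j)\le\frac1{1+\ell\sum_{j\ne i}p_j},\qquad\text{so that}\qquad
\frac1N\sum_{i=1}^N(1-J_{is})\ge m\bar p,\quad m=\frac{(N-1)\ell}{1+(N-1)\ell}.
\end{equation}

Choose $\lambda_0=m/(m+\epsilon_*)$ and divide the remaining probability equally. The dependence on $\bar p$ cancels in Eq.~(\ref{mix}), leaving $1-F\ge\epsilon_*/(1+\epsilon_*/m)$. Equation~(\ref{sens}) gives $\epsilon_*\le\sqrt N\ell$, and Eq.~(\ref{ff}) follows.

\subsection*{Fidelity of the complete channel}

A photon sent to a node with qubit value $q$ leaves an unnormalized state $e_q$ in the loss modes, with $\|e_q\|^2=1-e^{-2a}$. The outbound link, cavity absorption and the return link contribute to the overlap of $e_0$ and $e_1$. Spontaneous emission does not, since it occurs only for $q=1$. The absorption amplitude is $e^{-\eta}\sqrt{\kappa'/\kappa}\,(R_q-1)$, where $\kappa'/\kappa=\tanh(\alpha/2)$. The three contributions add up to
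\begin{equation}
\langle e_0|e_1\rangle=(1-e^{-2\eta})+e^{-2\eta}(1-e^{-\alpha})^2-e^{-2\eta-2\alpha}(1-e^{-2\eta})=(1-e^{-a})^2 .
\end{equation}
The normalized loss modes thus have the overlap $\nu=\tanh(a/2)$.

Let $\Omega_q$ be $f(q)$ times the final state of the hub and the environment for the register state $\ket q$. Split this unit vector into its loss-free part $\Omega_q^0=f(q)h_q$ and the remainder $\Omega_q^1$, and let $p_q=\|\Omega_q^1\|^2$. Let $\bar q$ be the complementary string. Components of $\Omega_q$ and $\Omega_{\bar q}$ are orthogonal unless they have lost equally many photons in each reflection, and each lost photon contributes a factor $\nu$ to their overlap. Hence $|\langle\Omega_q^1|\Omega_{\bar q}^1\rangle|\le\nu\sqrt{p_qp_{\bar q}}$, which implies
\begin{equation}
\|\Omega_q^1-\Omega_{\bar q}^1\|^2\ge(1-\nu^2)p_q .
\end{equation}

The channel fidelity for the input $\psi$ is $\|\sum_q|\psi_q|^2\Omega_q\|^2$. So $F_{\rm ch}=\|\omega\|^2$, where $\omega$ is the point nearest to the origin in the convex hull of the $\Omega_q$. Minimality gives ${\rm Re}\langle\omega|\Omega_q\rangle\ge\|\omega\|^2$, and thus $\|\Omega_q-\omega\|^2\le\epsilon$ with $\epsilon=1-F_{\rm ch}$.

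Let $\omega^0$ be the loss-free part of $\omega$, and put $d_q=\|\Omega_q^0-\omega^0\|^2$. Then $\|\Omega_q^1-\Omega_{\bar q}^1\|^2\le2(\epsilon-d_q)+2\epsilon$, so $(1-\nu^2)(p_q+d_q)\le4\epsilon$. For any input, $1-F(\psi)$ is the mean of $p_q$ plus the variance of the vectors $\Omega_q^0$, both taken with the weights $|\psi_q|^2$. That variance is at most the mean of $d_q$. Therefore $1-F\le4\epsilon/(1-\nu^2)$. Together with $F\le F_*$, this proves Eq.~(\ref{ch}).

\subsection*{Boolean gates and the adversary bound}

We use two equivalent definitions of $L$ \cite{HLS,Reichardt}. It is the largest norm of a real symmetric matrix $\Gamma$ with $U\Gamma U=-\Gamma$ and $\|[\Gamma,Z_j]\|\le2$ for all $j$. It is also the least value of $\max_q\sum_j\|v_{qj}\|^2$ over real finite-dimensional vectors $v_{qj}$ such that
\begin{equation}
\sum_{j:\,q_j\ne q'_j}v_{qj}\cdot v_{q'j}=1\qquad\text{whenever }f(q)\ne f(q').
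\label{advdual}
\end{equation}

For the upper bound in Eq.~(\ref{adv}), we adapt the passage from additive to multiplicative adversaries in Ref.~\cite{LR}. Take an optimal $\Gamma$ and set
\begin{equation}
\Sigma=1+\tfrac12(e^a-1)(L-\Gamma)\ge1 .
\end{equation}
Then $\|\Sigma Z_j\Sigma^{-1}\|\le1+\|[\Sigma,Z_j]\|\le e^a$, so $K=\Sigma^2$ is admissible. Since $\Gamma$ anticommutes with $U$, there is a unit vector $\psi$ with $\Gamma\psi=L\psi$ and $\Gamma U\psi=-LU\psi$. Equation~(\ref{Fbound}) gives $F(\psi)\le[1+L(e^a-1)]^{-2}$.

For the lower bound, we use as the hub the transducer associated with Eq.~(\ref{advdual}) \cite{BY,BJY}, and we bound its response to loss. Replace $v_{qj}$ by $v_{qj}\otimes\ket{x_jf(q)}$, where $\ket{\pm1}$ are orthonormal. This preserves the norms and Eq.~(\ref{advdual}), and it makes the sum there vanish when $f(q)=f(q')$. For all $q$ and $q'$ we then have
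\begin{equation}
1+\sum_jx_jx'_j\,v_{qj}\cdot v_{q'j}=f(q)f(q')+\sum_jv_{qj}\cdot v_{q'j}.
\end{equation}
Write $v_q=\bigoplus_jv_{qj}$, and let $O_q$ multiply block $j$ by $x_j$. The last equation equates two Gram matrices. Hence there is a real orthogonal matrix $S$, independent of $q$, with
\begin{equation}
S(1\oplus O_qv_q)=f(q)\oplus v_q .
\label{ideal}
\end{equation}

Let the hub apply $S$ once per round. The amplitudes in block $j$ are sent to node $j$ in separate long time bins and are fed back in the next round. With $\rho=e^{-a}<1$, there is a unique stationary solution, which is real:
\begin{equation}
S(1\oplus\rho O_qz_q)=T(q)\oplus z_q .
\label{lossy}
\end{equation}
Transients decay at least as fast as $\rho^k$ in the round number $k$. A photon spread evenly over $n$ rounds therefore leaves in its input mode with the amplitude $T(q)$, up to an error of norm $O(n^{-1/2})$.

The inner product of Eqs.~(\ref{ideal}) and (\ref{lossy}), and the norm of Eq.~(\ref{lossy}), give
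\begin{equation}
1-fT=(1-\rho)\,v_q\cdot z_q,\qquad1-T^2=(1-\rho^2)\|z_q\|^2 .
\end{equation}
Since $\|v_q\|^2\le L$ and $\nu=(1-\rho)/(1+\rho)$, the Cauchy-Schwarz inequality yields $(1-fT)^2\le L\nu(1-T^2)$, a form of Julia's lemma. Hence $f(q)T(q)\ge(1-L\nu)/(1+L\nu)$ for every $q$. Inserting this into Eq.~(\ref{F}) completes the proof of Eq.~(\ref{adv}).

\end{document}
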